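# The master equation with common noise by the contraction principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cardaliaguet, Delarue, Lasry and Lions that the monotone master equation with common noise has a unique classical solution on any time interval, with all the regularity they state. On a short interval the mean field game system is a contraction that depends smoothly on the initial measure, with no loss of derivatives. Its fixed point is therefore smooth, and one monotonicity estimate lets us iterate. We also include their convergence theorem for the Nash system.

## 1. Introduction

### 1.1 Statement

Let $\mathcal P$ be the set of probability measures on $\mathbb T^d$, with the 1-Wasserstein distance $\mathbf d_1$, and write $\langle\phi,\rho\rangle=\int\phi\,d\rho$. For real $q\ge0$, $\|\cdot\|_q$ is the norm of the Hölder space $C^q=C^q(\mathbb T^d)$. For integer $q$ this is the classical space.

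The derivative $\frac{\delta\Psi}{\delta m}(m,y)$ of $\Psi:\mathcal P\to\mathbb R$ is the continuous function of zero $m$-mean such that
$$\Psi(\bar m)-\Psi(m)=\int_0^1\Big\langle \frac{\delta\Psi}{\delta m}\big(m+\lambda(\bar m-m),\cdot\big),\,\bar m-m\Big\rangle d\lambda. \tag{1}$$
Iterating defines $\frac{\delta^2\Psi}{\delta m^2}(m,y,y')$. Put $D_m\Psi=D_y\frac{\delta\Psi}{\delta m}$ and $D^2_{mm}\Psi=D_yD_{y'}\frac{\delta^2\Psi}{\delta m^2}$.

Fix $T>0$ and $\beta\ge0$. The master equation for $U(t,x,m)$ is
$$-\partial_tU-\mathcal LU+H(x,D_xU)+\int D_mU(t,x,m,y)\cdot D_pH\big(y,D_xU(t,y,m)\big)\,m(dy)=F(x,m), \tag{2}$$
with $U(T,\cdot,\cdot)=G$, where
$$\mathcal LU=\Delta_xU+\int\operatorname{div}_yD_mU\,dm+\beta\,\mathcal NU,$$
$$\mathcal NU=\Delta_xU+\int\big(\operatorname{div}_yD_mU+2\operatorname{div}_xD_mU\big)dm+\iint\operatorname{Tr}D^2_{mm}U\,dm\,dm .$$

Call $V(t,x,m)$ *regular* if the following exist and are jointly continuous:

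- $V$, $D_xV$, $D_x^2V$ and $D_xD_mV$;
- $\frac{\delta V}{\delta m}$ and $\frac{\delta^2V}{\delta m^2}$, with their derivatives of order at most two in $y$ and in $(y,y')$ respectively.

As in [1], a *classical solution* is a regular solution of (2) with $\partial_tU$ continuous.

Fix $\alpha\in(0,1)$. The norm $\|\psi\|_{(a+\alpha,a'+\alpha)}$ of $\psi(x,y)$ is the sum of the $C^\alpha$ norms of $D_x^\ell D_y^{\ell'}\psi$ over $|\ell|\le a$, $|\ell'|\le a'$, and similarly for three variables. (The formula in [1] displays the Hölder seminorm of the top derivative only. The lower ones are tacitly included there, since these kernels are paired with elements of $(C^{a'+\alpha})'$.)

We assume throughout:

**(A)** $H:\mathbb T^d\times\mathbb R^d\to\mathbb R$ is smooth and globally Lipschitz, with $D^2_{pp}H>0$. The maps $F,G$ are monotone: $\langle F(\cdot,m)-F(\cdot,\bar m),m-\bar m\rangle\ge0$, and likewise for $G$.

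The quantitative bounds on $D^2_{pp}H$ imposed in [1] are not needed. The regularity hypotheses (HF2) and (HG2) of [1] have the following form.

**(R$_a$)** The functions $\Psi(\cdot,m)$, $\frac{\delta\Psi}{\delta m}(\cdot,m,\cdot)$, $\frac{\delta^2\Psi}{\delta m^2}(\cdot,m,\cdot,\cdot)$ are bounded, uniformly in $m$, in the norms with all indices equal to $a+\alpha$. The last one is Lipschitz in $m$ in its norm.

**Theorem 1** ([1, Theorem 2.11]). *Let $n\ge2$. Suppose that $F$ satisfies (R$_{n+1}$) and $G$ satisfies (R$_{n+2}$). Then (2) has a unique classical solution $U$. The functions $U$, $\frac{\delta U}{\delta m}$, $\frac{\delta^2U}{\delta m^2}$ are bounded and Lipschitz in $m$, uniformly in $t$, in the respective norms*
$$\|\cdot\|_{n+2+\alpha},\qquad\|\cdot\|_{(n+2+\alpha,\,n+1+\alpha)},\qquad\|\cdot\|_{(n+2+\alpha,\,n+\alpha,\,n+\alpha)}. \tag{3}$$
*They are continuous in $(t,m)$ in these norms when $\alpha$ is replaced by any $\alpha'\in[0,\alpha)$.*

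The statement in [1] has the bounds for $\alpha'<\alpha$ and the Lipschitz property for $\alpha'=0$. The convergence results of [1] are stated and proved in Section 5.

### 1.2 Known proofs

The original proof [1, Sections 4–5] has four parts:

1. a continuation method for the stochastic mean field game (MFG) system;
2. a second continuation method for linearized stochastic systems in negative Hölder spaces;
3. separate analyses of the first- and second-order linearizations;
4. an Itô formula for flows of random measures.

Carmona and Delarue [2] and Gangbo, Mészáros, Mou and Zhang [4] differentiate McKean–Vlasov forward–backward SDEs in short time. They then extend the solution by an a priori Lipschitz bound, as Chassagneux, Crisan and Delarue [3] did without common noise.

Cardaliaguet, Cirant and Porretta [5] simplified the short-time theory by a splitting method, which rests on estimates for first- and second-order linearized systems. Mou, Zhang and Zhou [6] treat short time through a representation of the first measure derivative by linear forward–backward SDEs, which they bootstrap to higher orders. Jackson and Mészáros [7] use estimates up to third order on the Nash system, uniform in the number of players. Several of these works cover models that we do not consider.

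The fixed-point approach of [8, 9] avoids linearization, but produces Lipschitz rather than classical solutions.

### 1.3 What is new

The contribution is the proof of Theorem 1. Its new ingredient is Proposition 5: the short-time stochastic system is a smooth contraction on a single Banach space of continuous functions of the noise path. This has three consequences.

- All measure derivatives, with their regularity in $x,y,y'$, come at once from the contraction principle with a parameter. No linearized system has to be written down or estimated.
- The solution at the start of a time step lies in the same class as the terminal cost. The step can therefore be repeated, and no continuation method is needed.
- All identities for the MFG system hold for every noise path. We need no backward SDE theory, no choice of versions, and only the finite-dimensional Itô formula.

Several ideas are borrowed. The shift by the common noise, the Duhamel form of the backward equation and the scheme of Proposition 6 come from [1], the last resting on the Lasry–Lions identity [12]. Iterating short time steps is as in [2, 3]. Treating the common noise through a translation parameter appears in [5, 9]. Lemma 3 adapts the uniform contraction principle [13]. Implicit function arguments were used without common noise in [10] for short time and in [11] for small data.

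## 2. Tools

Let $P_t=e^{t\Delta}$. We use three textbook facts.

- **Heat semigroup.** $P_t$ is a contraction on $C^q$, and $\|P_t\phi\|_{q+1}\le Ct^{-1/2}\|\phi\|_q$ for $0<t\le T$.
- **Moser's inequality** [14, Ch. 13]. $C^q$ is an algebra. For smooth $h$ we have $\|h(\cdot,p(\cdot))\|_q\le C(1+\|p\|_q)$, where $C$ depends only on $h$, $q$ and a bound for $\|p\|_0$.
- **Singular Gronwall lemma.** Let $\theta\le T$. If $e\ge0$ is bounded and measurable and $e(t)\le a+C\int_t^\theta(\sigma-t)^{-1/2}e(\sigma)\,d\sigma$ on $[0,\theta]$, then $e\le C'a$. (Take the supremum of $\exp(\lambda t)e(t)$ with $\lambda$ large.)

Since $\mathcal P$ has no interior, we define derivatives by Taylor expansion. A *domain* is a subset $Q$ of a normed space $A$, with a bounded metric satisfying $|q-\bar q|\le C\operatorname{dist}(q,\bar q)$. Unless specified, the metric is that of the norm. Products of domains carry the sum metric.

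**Definition 2.** A map $f$ from $Q$ to a normed space $B$ is $\mathrm{Lip}^0$ if it is bounded and Lipschitz for $\operatorname{dist}$. It is $\mathrm{Lip}^{k+1}$ if, in addition, there is a $\mathrm{Lip}^k$ map $f'$ from $Q$ to the bounded operators $A\to B$ such that
$$|f(\bar q)-f(q)-f'(q)(\bar q-q)|\le C\operatorname{dist}(q,\bar q)^2 .$$

**Lemma 3.** *In each statement, the constants in the conclusion depend only on those in the hypotheses.*

*(a) Sums and bounded bilinear products of $\mathrm{Lip}^k$ maps are $\mathrm{Lip}^k$.*

*(b) If $f:Q\to\tilde Q$ is $\mathrm{Lip}^k$ and Lipschitz for the two metrics, and $g$ is $\mathrm{Lip}^k$ on $\tilde Q$, then $g\circ f$ is $\mathrm{Lip}^k$.*

*(c) Let $\mathcal B$ be a closed ball in a Banach space. Let $\Phi:\mathcal B\times Q\to\mathcal B$ be $\mathrm{Lip}^k$, and $\frac12$-Lipschitz in its first variable. Then the fixed point $\varphi(q)=\Phi(\varphi(q),q)$ is a $\mathrm{Lip}^k$ function of $q$.*

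*Proof.* All three are clear for $k=0$. Substituting the expansions gives $(fg)'=f'g+fg'$ and $(g\circ f)'=(g'\circ f)f'$. So (a) and (b) follow by induction.

For (c), let $k\ge1$. Difference quotients give $\|\partial_1\Phi\|\le\frac12$ in the interior of $\mathcal B$, hence on $\mathcal B$ by continuity. Since $\varphi$ is Lipschitz,
$$\varphi(\bar q)-\varphi(q)=\partial_1\Phi\,\big(\varphi(\bar q)-\varphi(q)\big)+\partial_2\Phi\,(\bar q-q)+O(\operatorname{dist}(q,\bar q)^2).$$
Thus $\varphi'=(I-\partial_1\Phi)^{-1}\partial_2\Phi$, evaluated at $(\varphi(q),q)$. By the Neumann series, $L\mapsto(I-L)^{-1}$ is $\mathrm{Lip}^j$ on $\{\|L\|\le\frac12\}$ for every $j$. If $\varphi$ is $\mathrm{Lip}^j$ with $j<k$, then so is $\varphi'$ by (a) and (b). Hence $\varphi$ is $\mathrm{Lip}^{j+1}$. ∎

## 3. The MFG system

In this section we fix an integer $k\ge0$ and real numbers $r>2$ and $1\le s\le r$. For a finite signed measure $\rho$, let
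$$\|\rho\|_{-q}=\sup\{\langle\phi,\rho\rangle:\|\phi\|_q\le1\}.$$
Let $\mathcal M$ be the space of these measures, normed by $\|\cdot\|_{-s}$. On $\mathcal P$, the distance $\mathbf d_1$ is equivalent to that of $\|\cdot\|_{-1}$. So $(\mathcal P,\mathbf d_1)$ is a domain in $\mathcal M$. We assume that
$$F:\mathcal P\to C^{r-1}\ \text{ and }\ G:\mathcal P\to C^r\ \text{ are }\mathrm{Lip}^k. \tag{4}$$

### 3.1 Formulation

**Shifts.** Let $\tau_z$ be the push-forward by $x\mapsto x+z$. Put
$$\Psi^z(x,m)=\Psi(x+z,\tau_zm),\qquad H^z(x,p)=H(x+z,p).$$
We often omit the variable $x$.

**Paths.** Let $\Omega$ be the space of continuous paths $\omega:[0,\infty)\to\mathbb R^d$ with $\omega_0=0$, under locally uniform convergence. Let $W,B$ be independent Brownian motions and $Z=\sqrt{2\beta}\,W$. Define
$$(\omega\oplus_t\eta)_\sigma=\omega_{\sigma\wedge t}+\eta_{(\sigma-t)^+},\qquad (E_t\chi)(\omega)=\mathbb E\,\chi(\omega\oplus_tZ),\qquad E=E_0 .$$
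Then $E_tE_\sigma=E_t$ for $t\le\sigma$.

Fix a horizon $\theta\le T$. A *process* is a continuous map from $[0,\theta]\times\Omega$ to $C^0$ or $\mathcal M$ whose value at $(t,\omega)$ depends only on $\omega|_{[0,t]}$. Let $\mathcal X^q$ be the Banach space of scalar or vector processes with
$$\|u\|_q=\sup_{t,\omega}\|u_t(\omega)\|_q<\infty .$$
By interpolation, their space derivatives of order less than $q$ are processes. The function $\|u_t(\omega)\|_q$ is lower semicontinuous in $(t,\omega)$, hence measurable.

**Backward equation.** For $q\ge1$, $g\in\mathcal X^q$ and $f\in\mathcal X^{q-1}$, put
$$\Lambda(g,f)_t=E_t\Big[P_{\theta-t}g_\theta+\int_t^\theta P_{\sigma-t}f_\sigma\,d\sigma\Big].$$
By dominated convergence $w=\Lambda(g,f)$ belongs to $\mathcal X^q$. It satisfies
$$\|w_t\|_q\le E_t\Big[\|g_\theta\|_q+C\int_t^\theta(\sigma-t)^{-1/2}\|f_\sigma\|_{q-1}\,d\sigma\Big], \tag{5}$$
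$$w_t=E_t\Big[P_hw_{t+h}+\int_t^{t+h}P_{\sigma-t}f_\sigma\,d\sigma\Big]. \tag{6}$$

**Forward equation.** Let $b\in\mathcal X^{r-1}$ be a vector field and $\mu\in\mathcal P$. For each fixed $\omega$, let $m_t(\omega)$ be the law of $\xi_t$, where
$$d\xi_t=-b_t(\omega,\xi_t)\,dt+\sqrt2\,dB_t,\qquad\xi_0\sim\mu .$$
We write $m=M(b)\mu$. By Itô's formula,
$$\frac d{dt}\langle\phi,m_t\rangle=\langle\Delta\phi-b_t\cdot D\phi,m_t\rangle\qquad(\phi\in C^2), \tag{7}$$
$$\langle\phi,m_{t+h}\rangle=\langle P_h\phi,m_t\rangle-\int_t^{t+h}\langle b_\sigma\cdot DP_{t+h-\sigma}\phi,m_\sigma\rangle\,d\sigma\qquad(\phi\in C^0). \tag{8}$$
Driving two such equations by the same $B$ and using Gronwall's lemma gives
$$\mathbf d_1(m_t,\bar m_t)\le C\Big(\mathbf d_1(\mu,\bar\mu)+\int_0^t\langle|b_\sigma-\bar b_\sigma|,m_\sigma\rangle\,d\sigma\Big), \tag{9}$$
where $C$ depends on $T$ and $\|\bar b\|_1$. Also $\mathbf d_1(m_t,m_{t+h})\le C\sqrt h$. In particular $m$ is a process.

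**The system.** A *solution* with horizon $\theta$, terminal cost $K$ and initial measure $\mu$ is a pair $(u,m)$ with $u\in\mathcal X^r$ and
$$m=M(b)\mu,\qquad u=\Lambda(g,f), \tag{10}$$
where
$$b_t=D_pH^{\omega_t}(Du_t),\qquad g_t=K^{\omega_t}(m_t),\qquad f_t=F^{\omega_t}(m_t)-H^{\omega_t}(Du_t).$$
Note that $u_0$ does not depend on $\omega$.

A solution can be *restarted* at any fixed $(t,\omega)$. Namely,
$$\hat u_\sigma(\eta,x)=u_{t+\sigma}(\omega\oplus_t\eta,\,x-\omega_t),\qquad\hat m_\sigma(\eta)=\tau_{\omega_t}m_{t+\sigma}(\omega\oplus_t\eta) \tag{11}$$
is a solution with horizon $\theta-t$, the same terminal cost, and initial measure $\tau_{\omega_t}m_t(\omega)$. This follows by substitution, using the Markov property of $\xi$ and $(\omega\oplus_t\eta)\oplus_{t+\sigma}Z=\omega\oplus_t(\eta\oplus_\sigma Z)$.

**Theorem 4.** *Assume (A) and (4). For every $\theta\le T$ and $\mu\in\mathcal P$, system (10) with terminal cost $G$ has a solution. All solutions have the same initial value $S_\theta(\mu):=u_0$. The map $S_\theta:\mathcal P\to C^r$ is $\mathrm{Lip}^k$, uniformly in $\theta$.*

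### 3.2 Short time

**Proposition 5.** *For every $R$ there is $\theta_0>0$ with the following property. Let $K:\mathcal P\to C^r$ be $\mathrm{Lip}^k$, bounded by $R$ and $R$-Lipschitz, and let $\theta\le\theta_0$. Then (10) has solutions $(u^\mu,m^\mu)$ such that $\mu\mapsto u^\mu\in\mathcal X^r$ is $\mathrm{Lip}^k$. Its constants depend on $K$ only through the $\mathrm{Lip}^k$ constants of $K$, and not on $\theta$.*

The step $\theta_0$ does not depend on the higher derivatives of $K$.

*Proof.* Let $\mathcal B$ be the closed ball of radius $R+1$ in $\mathcal X^r$. For $(u,\mu)\in\mathcal B\times\mathcal P$, compute $b,m,g,f$ as in (10) and set $\Phi(u,\mu)=\Lambda(g,f)$. We examine the maps of which $\Phi$ is composed.

*Step 1: the Hamiltonian.* By Taylor's formula and Moser's inequality, $u\mapsto H^{\omega_t}(Du_t)$ and $u\mapsto b$ are $\mathrm{Lip}^k$ from $\mathcal B$ to the algebra $\mathcal X^{r-1}$.

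*Step 2: the forward equation.* Let $\mathcal Y$ be the space of bounded $\mathcal M$-valued processes, with the supremum norm. The $\mathcal P$-valued processes form a domain $\mathcal Y_{\mathcal P}\subset\mathcal Y$ with metric $\sup_{t,\omega}\mathbf d_1$.

Iterating (8) expands $M(b)\mu$ as a power series $\sum_{j\ge0}M_j(b,\dots,b)\mu$. The value of $M_j(b^1,\dots,b^j)\mu$ at time $t$ on a test function $\phi$ is
$$(-1)^j\int_{0<t_1<\dots<t_j<t}\big\langle P_{t_1}(b^1_{t_1}\!\cdot D)P_{t_2-t_1}\cdots(b^j_{t_j}\!\cdot D)P_{t-t_j}\phi,\ \mu\big\rangle\,dt_1\cdots dt_j .$$
This makes sense for every $\mu\in\mathcal M$.

For $1\le q\le r$, the operator $P_h(b_t\cdot D)$ has norm at most $Ch^{-1/2}\|b\|_{r-1}$ on $C^q$. The operator $(b_t\cdot D)P_h$ has the same bound on $C^0$. Group the factors accordingly and integrate each time increment over $(0,\theta)$. This gives
$$\sup_{t,\omega}\|M_j(b^1,\dots,b^j)\mu\|_{-q}\le(C_1\sqrt\theta)^j\,\|\mu\|_{-q}\prod_{i=1}^j\|b^i\|_{r-1},\qquad q\in\{0,1,s\}. \tag{12}$$
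Take $\theta_0$ so small that $C_1\sqrt{\theta_0}\,\|b\|_{r-1}\le\frac12$ for all drifts $b$ from Step 1. The three cases of (12) are used as follows.

- *Case $q=0$.* The terms are measures and the series converges in total variation. Its sum is $M(b)\mu$, since the remainder of the iteration obeys the same bound. Each term is weakly continuous in $(t,\omega)$, by induction on $j$ and dominated convergence. Being bounded in total variation, it lies in $\mathcal Y$.
- *Case $q=s$.* The series and all its termwise derivatives in $b$ converge geometrically, as operators from $\mathcal M$ to $\mathcal Y$. So $(b,\mu)\mapsto M(b)\mu$ is $\mathrm{Lip}^k$.
- *Case $q=1$.* This map is Lipschitz into $\mathcal Y_{\mathcal P}$:
$$\sup_{t,\omega}\mathbf d_1\big(M(b)\mu,M(\bar b)\bar\mu\big)\le C\sqrt\theta\,\|b-\bar b\|_{r-1}+C\,\mathbf d_1(\mu,\bar\mu). \tag{13}$$

*Step 3: the costs.* Translations preserve all our norms, so $K^z$ has the same $\mathrm{Lip}^k$ constants as $K$. Also $(z,\rho)\mapsto\tau_z\rho$ is continuous on $\mathbb R^d\times\mathcal M$. Apply the expansions of $K^{\omega_t}$ at each $(t,\omega)$ and take suprema. This shows that $m\mapsto K^{\omega_t}(m_t)$ is $\mathrm{Lip}^k$ from $\mathcal Y_{\mathcal P}$ to $\mathcal X^r$. Likewise $m\mapsto F^{\omega_t}(m_t)$ is $\mathrm{Lip}^k$ into $\mathcal X^{r-1}$.

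*Conclusion.* Since $\Lambda$ is bounded and linear, $\Phi$ is $\mathrm{Lip}^k$ by Lemma 3(a,b). By (5) and (13),
$$\|\Phi(u,\mu)\|_r\le R+C_R\sqrt\theta,\qquad\|\Phi(u,\mu)-\Phi(\bar u,\mu)\|_r\le C_R\sqrt\theta\,\|u-\bar u\|_r ,$$
where $C_R$ depends on $K$ only through $R$. Decrease $\theta_0$ so that $C_R\sqrt{\theta_0}\le\frac12$, and apply Lemma 3(c). ∎

### 3.3 The a priori estimate

This is the only place where monotonicity and convexity are used.

**Proposition 6.** *There is $R$ such that any two solutions $(u,m)$, $(\bar u,\bar m)$ with horizon $\theta\le T$, terminal cost $G$ and initial measures $\mu,\bar\mu$ satisfy*
$$\|u\|_r\le R,\qquad\|u_0-\bar u_0\|_r\le R\,\mathbf d_1(\mu,\bar\mu).$$

*Proof.* Since $H$ is Lipschitz, $\|f_\sigma\|_0\le C(1+\|u_\sigma\|_1)$. So (5) and the Gronwall lemma, applied to $\sup_\omega\|u_t\|_1$, bound $\|u\|_1$. Moser's inequality then gives $\|f_\sigma\|_{r-1}\le C(1+\|u_\sigma\|_r)$, and the same argument bounds $\|u\|_r$.

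Let $w=u-\bar u=\Lambda(g-\bar g,f-\bar f)$ and $\varepsilon=\mathbf d_1(\mu,\bar\mu)$. Pair (6) with $m_t$, and use (8) for each fixed $\omega$ with $\phi=w_{t+h}(\omega)$. We obtain
$$E\langle w_{t+h},m_{t+h}\rangle-E\langle w_t,m_t\rangle=-E\int_t^{t+h}\Big(\langle P_{\sigma-t}(f_\sigma-\bar f_\sigma),m_t\rangle+\langle b_\sigma\cdot P_{t+h-\sigma}Dw_{t+h},m_\sigma\rangle\Big)d\sigma .$$
Divide by $h$ and let $h\downarrow0$. A continuous function with a continuous right derivative is $C^1$, so
$$\frac d{dt}E\langle w_t,m_t\rangle=-E\langle f_t-\bar f_t+b_t\cdot Dw_t,\,m_t\rangle .$$
Subtract the same identity for $(\bar m,\bar b)$. Omitting the index $t$ and the shift $\omega_t$, we get
$$\begin{aligned}-\frac d{dt}E\langle w,m-\bar m\rangle={}&E\langle F(m)-F(\bar m),m-\bar m\rangle\\&+E\langle H(D\bar u)-H(Du)+D_pH(Du)\cdot Dw,\ m\rangle\\&+E\langle H(Du)-H(D\bar u)-D_pH(D\bar u)\cdot Dw,\ \bar m\rangle .\end{aligned}$$
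Shifts preserve monotonicity, so the first term and $\langle w_\theta,m_\theta-\bar m_\theta\rangle$ are nonnegative. The gradients are bounded and $D^2_{pp}H>0$, so the other two integrands are at least $c|Dw|^2$. Therefore
$$c\,E\int_0^\theta\langle|Dw_t|^2,m_t\rangle\,dt\le\langle w_0,\mu-\bar\mu\rangle\le C\varepsilon\|w_0\|_r .$$
By (9) and the Cauchy–Schwarz inequality,
$$\sup_tE\,\mathbf d_1(m_t,\bar m_t)\le a:=C\big(\varepsilon+\sqrt{\varepsilon\|w_0\|_r}\big).$$
Thus $E\|g_\theta-\bar g_\theta\|_r\le Ca$ and $E\|f_\sigma-\bar f_\sigma\|_{r-1}\le Ca+CE\|w_\sigma\|_r$. Now (5) and the Gronwall lemma, applied to $E\|w_t\|_r$, give $\|w_0\|_r\le Ca$. Hence $\|w_0\|_r\le C\varepsilon$. ∎

### 3.4 Proof of Theorem 4

Uniqueness of $u_0$ is the case $\mu=\bar\mu$ of Proposition 6. Take $R$ from Proposition 6 and $\theta_0$ from Proposition 5.

Suppose that for some $\theta<T$ we have solutions $\hat u^\nu$, $\nu\in\mathcal P$, jointly continuous in $(\nu,t,\omega,x)$, and that $S_\theta$ is $\mathrm{Lip}^k$. This holds for $\theta=0$, with $S_0=G$. By Proposition 6, $S_\theta$ is bounded by $R$ and $R$-Lipschitz.

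Let $h\le\min(\theta_0,T-\theta)$. Let $(u^\mu,m^\mu)$ be given by Proposition 5 with horizon $h$ and terminal cost $S_\theta$. Extend it to $[0,h+\theta]$ by reading (11) backwards:
$$u^\mu_{h+\sigma}(\omega\oplus_h\eta,x)=\hat u^\nu_\sigma(\eta,x+\omega_h),\qquad\nu=\tau_{\omega_h}m^\mu_h(\omega),$$
and similarly for $m^\mu$.

The two definitions agree at time $h$, because the terminal cost is $S_\theta$. The extension is jointly continuous and bounded in $C^r$. It solves (10) with terminal cost $G$: after time $h$ by the substitution behind (11), and before time $h$ because $E_tE_h=E_t$. Finally, $S_{h+\theta}(\mu)=u_0^\mu$ is $\mathrm{Lip}^k$ by Proposition 5.

Every horizon is reached in at most $\lceil T/\theta_0\rceil$ steps, so the constants are uniform. ∎

## 4. Proof of Theorem 1

### 4.1 Construction

By (1), all three functions in (R$_a$) are Lipschitz in $m$ in their norms. For $\Psi=F$ or $G$, set
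$$\Psi'(m)\rho=\int\frac{\delta\Psi}{\delta m}\,\rho(dy),\qquad\Psi''(m)(\rho',\rho)=\iint\frac{\delta^2\Psi}{\delta m^2}\,\rho(dy)\,\rho'(dy').$$
Formula (1) gives the quadratic remainders of Definition 2. The Hölder exponent of the kernels can be used either in $x$ or in $y$. Accordingly, (4) holds for both of the choices
$$\text{(I)}\ \ (k,r,s)=(2,\ n+2+\alpha,\ n+1),\qquad\text{(II)}\ \ (k,r,s)=(1,\ n+2,\ n+1+\alpha).$$
A solution for (I) is a solution for (II), so Theorem 4 gives the same $S_\theta$ in both cases. Define
$$U(t,\cdot,\mu)=S_{T-t}(\mu).$$
Let $(u,m)$ be a solution with horizon $T-t$, terminal cost $G$ and initial measure $\mu$. Restarting it by (11) shows that
$$u_\sigma=U^{\omega_\sigma}(t+\sigma,\cdot,m_\sigma). \tag{14}$$

### 4.2 Regularity

Fix $t$ and put $\pi\rho=\rho-\rho(\mathbb T^d)m$. The operators
$$L_1(\rho)=U'(m)\pi\rho,\qquad L_2(\rho,\rho')=U''(m)(\pi\rho',\pi\rho)-\rho(\mathbb T^d)\,U'(m)\pi\rho'$$
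are bounded and Lipschitz in $m$. This holds for $L_1$ under both choices and for $L_2$ under (I). Finitely supported measures are dense in $\mathcal M$, so these are integral operators with kernels $L_1(\delta_y)$ and $L_2(\delta_y,\delta_{y'})$. Differentiating along segments of $\mathcal P$ shows that
$$\frac{\delta U}{\delta m}(t,\cdot,m,y)=L_1(\delta_y),\qquad\frac{\delta^2U}{\delta m^2}(t,\cdot,m,y,y')=L_2(\delta_y,\delta_{y'}).$$

To estimate these kernels, convolve them in $y$ and $y'$ with a mollifier $\kappa_\epsilon$. Taking $D_y^\ell$ of the result amounts to replacing $\delta_y$ by the measure $\rho_y$ with density $D^\ell\kappa_\epsilon(y-\cdot)$. For $|\ell|\le n+1$, integration by parts gives, uniformly in $\epsilon$,
$$\|\rho_y\|_{-(n+1)}\le C,\qquad\|\rho_y-\rho_{\bar y}\|_{-(n+1+\alpha)}\le C|y-\bar y|^\alpha .$$

By (I), the derivatives of both mollified kernels, of order up to $n+1$ in each of $y,y'$, are bounded in $C^{n+2+\alpha}$ as functions of $x$. By (II), those of the first kernel are also $\alpha$-Hölder in $y$ with values in $C^{n+2}$. Letting $\epsilon\to0$ and using the Arzelà–Ascoli theorem gives the bounds in the norms (3). The same argument, applied to the difference of the operators at $m$ and $\bar m$, gives the Lipschitz bounds.

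It remains to prove continuity in time. By (6) and (14),
$$U(t,\cdot,\mu)=E\,P_hU^{\omega_h}(t+h,\cdot,m_h)+O(h).$$
Since $U$ is Lipschitz in $(x,m)$, the right side is $U(t+h,\cdot,\mu)+O(\sqrt h)$. So $U$ is jointly continuous. Next, uniformly in all variables,
$$\frac{\delta U}{\delta m}(t,x,m,y)=\frac{U(t,x,m+\epsilon(\delta_y-m))-U(t,x,m)}{\epsilon}+O(\epsilon).$$
Hence $\frac{\delta U}{\delta m}$ is jointly continuous, and in the same way so is $\frac{\delta^2U}{\delta m^2}$.

Sets bounded in the norms (3) are relatively compact in the norms with $\alpha'<\alpha$. This gives the continuity stated in Theorem 1. Since $n\ge2$, $U$ is regular.

### 4.3 The equation

Let $\nu,\nu'$ be nonnegative measures with $\nu+\nu'\in\mathcal P$. If $D_m\Psi$ is continuous, (1) gives
$$D_z\big[\Psi(\nu'+\tau_z\nu)\big]=\int D_m\Psi(\nu'+\tau_z\nu,\,y+z)\,\nu(dy). \tag{15}$$

Let $V$ be regular. Apply (15) with $\nu=m$ to $V$, and then to $D_mV(\cdot,y)$. The derivative of the latter in the sense of (1) is $D_y\frac{\delta^2V}{\delta m^2}$, as one sees by differentiating (1) for $\frac{\delta V}{\delta m}$ in $y$. It follows that $V^z(t,x,m)$ is $C^2$ in $(x,z)$, with jointly continuous derivatives, and that
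$$\Delta_zV^z\big|_{z=0}=\mathcal NV. \tag{16}$$

**Lemma 7.** *Let $V$ be regular, $t<T$, and let $(u,m)$ be as in (14). Put $v_\sigma=V^{\omega_\sigma}(t+\sigma,\cdot,m_\sigma)$. Then the quotient*
$$h^{-1}\big[EP_hv_h(x)-V(t+h,x,\mu)\big]$$
*is bounded uniformly in all variables. As $h\downarrow0$ it converges to*
$$\mathcal LV(t,x,\mu)-\int D_mV(t,x,\mu,y)\cdot D_pH\big(y,D_xU(t,y,\mu)\big)\,\mu(dy).$$

*Proof.* We have $EP_hv_h(x)=\mathbb E\,V^{Z_h}(t+h,x+\sqrt2B_h,m_h(Z))$. By (1), this equals
$$\mathbb E\,V^{Z_h}(t+h,x+\sqrt2B_h,\mu)+\mathbb E\langle\phi_h,m_h-\mu\rangle .$$
Here the random function $\phi_h$ is bounded in $C^2$, and converges in $C^2$ to $\phi_0=\frac{\delta V}{\delta m}(t,x,\mu,\cdot)$.

By Itô's formula in $\mathbb R^{2d}$ and (16), the first term is
$$V(t+h,x,\mu)+h\,(\Delta_xV+\beta\mathcal NV)(t,x,\mu)+o(h).$$
By (7), applied path by path, the second term is $h\langle\Delta\phi_0-b_0\cdot D\phi_0,\mu\rangle+o(h)$, with $b_0=D_pH(\cdot,D_xU(t,\cdot,\mu))$. Both remainders are uniformly $O(h)$. ∎

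**Existence.** Take $V=U$, so that $v=u$ by (14). By (6),
$$U(t,x,\mu)=EP_hu_h(x)+h\big[F(x,\mu)-H(x,D_xU(t,x,\mu))\big]+o(h).$$
Together with Lemma 7, this shows that $U$ has a right time derivative given by (2). That expression is continuous, so $U$ is $C^1$ in time. Also $U(T)=S_0=G$. Thus $U$ is a classical solution.

**Uniqueness.** Let $V$ be any classical solution. Lemma 7 and the equation for $V$ give $EP_hv_h-v_0=-h\,\Gamma(t,\cdot,\mu)+o(h)$, where
$$\Gamma=F-H(x,D_xV)-\int D_mV\cdot\big[D_pH(y,D_xV(t,y,m))-D_pH(y,D_xU(t,y,m))\big]\,m(dy).$$
Apply this to the solution restarted at $(\sigma,\omega)$. With $\gamma_\sigma=\Gamma^{\omega_\sigma}(t+\sigma,\cdot,m_\sigma)$, we find that
$$h^{-1}(E_\sigma P_hv_{\sigma+h}-v_\sigma)\to-\gamma_\sigma$$
pointwise and boundedly. Hence $\sigma\mapsto EP_\sigma v_\sigma(x)$ has the continuous right derivative $-EP_\sigma\gamma_\sigma(x)$. Integrating gives $V(t,\cdot,\mu)=\Lambda(g,\gamma)_0$, while $U(t,\cdot,\mu)=\Lambda(g,f)_0$.

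Let $e(t)=\sup_\mu\|(V-U)(t,\cdot,\mu)\|_1$. By (14), $\|\gamma_\sigma-f_\sigma\|_0\le Ce(t+\sigma)$. Then (5) gives
$$e(t)\le C\int_t^T(\sigma-t)^{-1/2}e(\sigma)\,d\sigma,$$
so $e=0$. This proves Theorem 1. ∎

**Remark.** If $\beta=0$, then $Z=0$ and (16) is not needed. Taking $k=1$ in (I), the same proof gives the first-order theorem [1, Theorem 2.8] for $n\ge1$, with no assumption on second measure derivatives.

## 5. Convergence of the Nash system

This section is the argument of [1], arranged around the maximum principle; see also [2]. We claim no novelty for it.

Let $N\ge2$ and $\boldsymbol x\in(\mathbb T^d)^N$. Write $D_j=D_{x_j}$ and
$$m_{\boldsymbol x}=\frac1N\sum_j\delta_{x_j},\qquad m^i_{\boldsymbol x}=\frac1{N-1}\sum_{j\ne i}\delta_{x_j},\qquad\mathcal D=\sum_j\Delta_{x_j}+\beta\sum_{j,l}\operatorname{Tr}D^2_{x_jx_l}.$$
Let $(v^i)_{i\le N}$ be a classical solution of the Nash system
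$$-\partial_tv^i-\mathcal Dv^i+H(x_i,D_iv^i)+\sum_{j\ne i}D_pH(x_j,D_jv^j)\cdot D_jv^i=F(x_i,m^i_{\boldsymbol x}), \tag{17}$$
with $v^i(T,\boldsymbol x)=G(x_i,m^i_{\boldsymbol x})$.

Fix $t_0$ and $m_0\in\mathcal P$. Take i.i.d. initial points $Y^i_{t_0}=X^i_{t_0}$ of law $m_0$, and Brownian motions $W,B^1,\dots,B^N$, all independent. Consider
$$dY^i_t=-D_pH\big(Y^i_t,D_iv^i(t,\boldsymbol Y_t)\big)dt+\sqrt2\,dB^i_t+\sqrt{2\beta}\,dW_t,$$
$$dX^i_t=-D_pH\big(X^i_t,D_xU(t,X^i_t,\mu_t)\big)dt+\sqrt2\,dB^i_t+\sqrt{2\beta}\,dW_t,$$
where $\mu_t$ is the conditional law of $X^i_t$ given $W$. The second equation is a McKean–Vlasov equation with Lipschitz coefficients. It has a unique strong solution, and the $X^i$ are i.i.d. given $W$ [2, Ch. 2].

Let $\varepsilon_N$ be $N^{-1/2}$ if $d=1$, $N^{-1/2}\log N$ if $d=2$, and $N^{-1/d}$ if $d\ge3$. We use the following bound [15, Theorem 1]: the expected $\mathbf d_1$-distance between any law on $\mathbb T^d$ and the empirical measure of $N-1$ independent samples from it is at most $C\varepsilon_N$.

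**Theorem 8.** *Under the assumptions of Theorem 1 there is $C$, independent of $N,i,t,\boldsymbol x,t_0,m_0$, such that:*

1. $|v^i(t,\boldsymbol x)-U(t,x_i,m_{\boldsymbol x})|\le C/N$;
2. $\big|\int v^i(t,\boldsymbol x)\prod_{j\ne i}m_0(dx_j)-U(t,x_i,m_0)\big|\le C\varepsilon_N$;
3. $\mathbb E\sup_{t_0\le t\le T}|Y^i_t-X^i_t|\le C\varepsilon_N$.

Since $\varepsilon_N\le CN^{-1/(d+8)}$, this contains [1, Theorems 2.13 and 2.15].

*Proof.* Put $u^i(t,\boldsymbol x)=U(t,x_i,m^i_{\boldsymbol x})$. By (15), $u^i$ is $C^{1,2}$, and for $j\ne i$
$$D_ju^i=\frac{D_mU(t,x_i,m^i_{\boldsymbol x},x_j)}{N-1},\qquad\Delta_{x_j}u^i=\frac{\operatorname{div}_yD_mU(t,x_i,m^i_{\boldsymbol x},x_j)}{N-1}+O(N^{-2}).$$
Translating all the $x_j$ together and using (16) gives $\sum_{j,l}\operatorname{Tr}D^2_{x_jx_l}u^i=\mathcal NU$. Also $D_ju^j=D_xU(t,x_j,m^i_{\boldsymbol x})+O(1/N)$. So (2) says that $(u^i)$ solves (17) up to an error $O(1/N)$, with the same terminal values.

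Let $w^i=v^i-u^i$ and $a_i=|D_iw^i|$. Let
$$\mathcal A=-\partial_t-\mathcal D+\sum_jD_pH(x_j,D_jv^j)\cdot D_j .$$
Since $D_pH$ is smooth and bounded, it satisfies a Lipschitz estimate whenever one of its two arguments stays in a bounded set. Subtract the equations, and use that $D_ju^j$ is bounded and $D_ju^i=O(1/N)$ for $j\neq i$:
$$|\mathcal Aw^i|\le C\Big(a_i+\frac1N\sum_ja_j+\frac1N\Big).$$
By Young's inequality,
$$\mathcal A(w^i)^2\le2w^i\mathcal Aw^i-2a_i^2\le C(w^i)^2-a_i^2+\frac1{2N}\sum_ja_j^2+N^{-2}.$$
Add to this inequality its average over $i$. Then $\psi^i=(w^i)^2+\frac1N\sum_j(w^j)^2$ satisfies
$$\mathcal A\psi^i+a_i^2\le C\psi^i+2N^{-2},\qquad\psi^i(T,\cdot)=0. \tag{18}$$
The maximum principle gives $\psi^i\le CN^{-2}$. Claims 1 and 2 follow from this, the Lipschitz continuity of $U$ in $m$, and the bound on empirical measures.

The operator $-\mathcal A$ is the space-time generator of $\boldsymbol Y$. So Itô's formula and (18) give
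$$\mathbb E\int_{t_0}^Ta_i^2(t,\boldsymbol Y_t)\,dt\le CN^{-2}.$$
The drifts of $Y^i$ and $X^i$ differ by at most
$$C\Big(a_i(t,\boldsymbol Y_t)+|Y^i_t-X^i_t|+\frac1{N-1}\sum_{j\ne i}|Y^j_t-X^j_t|+\mathbf d_1(m^i_{\boldsymbol X_t},\mu_t)\Big).$$
Conditioning on $W$ shows that the last term has expectation at most $C\varepsilon_N$. Gronwall's lemma, applied to $\max_i\mathbb E\sup_{t_0\le\sigma\le t}|Y^i_\sigma-X^i_\sigma|$, proves claim 3. ∎
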